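\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{A short solution of the conjugacy problem for $\Out(F_3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dahmani, Francaviglia, Martino and Touikan proved that conjugacy is decidable in $\Out(F_3)$. We give a shorter proof, organised around one question: does some power of the automorphism preserve a free factor of rank $2$? If so, either the growth is at most linear, or the factor is unique and the problem reduces to twisted conjugacy in $F_2$. If not, a direct comparison of two train tracks determines a conjugator up to finitely many choices and an abelian group of twists. The proof uses no relative hyperbolicity, no JSJ theory and no earlier solution of the irreducible case.
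\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem of Dahmani, Francaviglia, Martino and Touikan \cite{DFMT}.

\begin{thm}\label{thm:main}
One can decide algorithmically, given $\phi,\psi\in\Aut(F_3)$, whether they represent conjugate elements of $\Out(F_3)$.
\end{thm}

For general $n$, the conjugacy problem in $\Out(F_n)$ is open (see \cite{AGHW} for a recent account). Solutions are known for irreducible elements \cite{Sela,Los,Lustig,FM}, for atoroidal elements \cite{Dahmani}, for elements of at most linear growth \cite{Krstic,KLV}, and for unipotent elements of polynomial growth \cite{FH25}.

The proof in \cite{DFMT} sorts automorphisms by irreducibility, by growth, and by the free factor that carries the attracting lamination. It computes the last two invariants with CT maps, and it quotes the irreducible and linear cases. Its hardest case uses the relative hyperbolicity of mapping tori, the reduction theorem of Dahmani and Touikan \cite{DT}, the structure theory of actions on $\R$-trees, and JSJ decompositions.

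We use a single invariant, the existence of a periodic free factor of rank~$2$.
\begin{itemize}
\item If there is such a factor, a computation with words shows that it is unique or that the growth is at most linear. This treats quadratic and exponential growth together, without train tracks.
\item If there is none, we compute a large subgroup $H$ and a finite list of possible restrictions to $H$ of a suitably normalised conjugator. The automorphisms fixing $H$ pointwise form an abelian group, so what remains is linear algebra. This treats the fully irreducible case and the hardest case of \cite{DFMT} together.
\end{itemize}
Apart from textbook facts on free groups and trees, the results we quote are Theorems~\ref{thm:known} and~\ref{thm:BH}. They all predate \cite{DFMT}. As in that paper, they include the case of at most linear growth.

Two examples explain the shape of the argument. Neither is used in the proof.

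\begin{ex}
The automorphism $a\mapsto a$, $b\mapsto b$, $c\mapsto ca$ grows linearly. It fixes each of the free factors $\langle a,\,bca^nc^{-1}\rangle$, so uniqueness of the factor can fail in linear growth.
\end{ex}

\begin{ex}
Take a pseudo-Anosov map of a four-holed sphere that fixes the boundary, and glue two boundary circles together. This defines some $\Phi\in\Out(F_3)$. The Dehn twist about the glued circle commutes with $\Phi$ and is trivial on the group $H$ of the four-holed sphere. So a conjugator need not be determined by its restriction to $H$.
\end{ex}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[font=\small,
  box/.style={draw,rounded corners,align=center,inner sep=5pt}]
\node[box] (q) at (0,0)
  {Is there a periodic free factor of rank $2$?\\ (Corollary~\ref{cor:decide})};
\node[box] (y) at (-2.8,-2)
  {Apply Proposition~\ref{prop:unique}};
\node[box] (n) at (3.6,-2)
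  {List the restrictions to $H$\\ (Proposition~\ref{prop:finite})};
\node[box] (l) at (-4.5,-4)
  {At most linear\\ (Theorem~\ref{thm:known}(d))};
\node[box] (u) at (-0.9,-4)
  {Unique factor\\ (Proposition~\ref{prop:stab})};
\node[box] (a) at (3.6,-4)
  {Solve for the twists\\ (Lemma~\ref{lem:twists})};
\draw[->] (q) -- node[left=4pt]{yes} (y);
\draw[->] (q) -- node[right=4pt]{no} (n);
\draw[->] (y) -- (l);
\draw[->] (y) -- (u);
\draw[->] (n) -- (a);
\end{tikzpicture}
\caption{The algorithm. Conjugate inputs give the same answer to the first question.}
\label{fig:algo}
\end{figure}

Figure~\ref{fig:algo} summarises the algorithm. Section~\ref{sec:tools} states the quoted results and Section~\ref{sec:rank2} treats the left branch. Section~\ref{sec:tiles} contains the main step, Proposition~\ref{prop:finite}, and Section~\ref{sec:none} completes the right branch.

\subsection*{Sources of the ideas}
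Proposition~\ref{prop:stab} is \cite[Theorem~3.1]{DFMT}, and the reduction to twisted conjugacy is due to its authors. We reprove it in a way that avoids the conjugacy problem in $\Aut(F_2)$. The limit tree of Section~\ref{sec:tiles} is that of \cite{GJLL}. Lemmas~\ref{lem:bcc} and~\ref{lem:homothety} are versions of bounded cancellation and of the uniqueness of the attracting tree \cite{Cooper,BFH,GJLL}, and we include their proofs. Los and Lustig \cite{Los,Lustig} already used train tracks to make the search for a conjugator finite in the irreducible case. Our use of self-similarity and recurrence is close in spirit to the work of Durand and Leroy on substitution subshifts \cite{DL}. In Section~\ref{sec:none}, the translates of the tree $Y$ form a transverse covering in the sense of Guirardel \cite{Guirardel}, and the blow-up is modelled on the one used for disconnected Whitehead graphs in \cite{BH}.

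\section{A few known algorithms}\label{sec:tools}

\subsection*{Notation}
\begin{itemize}
\item $F=F_3$. Automorphisms act on the left, and $\Ad_g(x)=gxg^{-1}$.
\item $\Phi,\Psi$ are the outer classes of $\phi,\psi$. A \emph{conjugator} is an automorphism $\chi$ with $\chi\phi\chi^{-1}\in\Psi$.
\item An element or a subgroup is \emph{periodic} if its conjugacy class is fixed by a positive power of $\Phi$.
\item $\Phi$ has \emph{at most linear growth} if, for each $g\in F$, the cyclically reduced length of $\phi^n(g)$ is $O(n)$.
\item The trivial group counts as cyclic. The stabiliser of a vertex $v$ is $F_v$.
\end{itemize}

\subsection*{Free groups}
Free factors are malnormal, and a free factor meets any subgroup $H$ in a free factor of $H$. Nested free factors of the same rank are equal, and every subgroup lies in a smallest free factor. In a simplicial $F$-tree with trivial edge stabilisers, vertex stabilisers are free factors. Membership and conjugacy for finitely generated subgroups are decidable by folding \cite{Stallings}.

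If $F=K*\langle c\rangle$ and $\phi(K)=K$, then
\begin{equation}\label{eq:ucv}
\phi(c)=u\,c^{\epsilon}v\qquad\text{with } u,v\in K,\quad \epsilon=\pm1 .
\end{equation}
Indeed, write $\phi(c)=uwv$ where $w$ begins and ends with a letter $c^{\pm1}$. The folded graph of $\langle K,w\rangle$ is a rose only if $w=c^{\pm1}$.

\begin{thm}\label{thm:known}
There are algorithms for the following tasks.
\begin{enumerate}[\upshape(a)]
\item Given two finite tuples of elements of $F_n$, decide whether an automorphism sends the first to the second, and find one if so \cite{Whitehead}. Compute a finite generating set for the stabiliser of a tuple in $\Aut(F_n)$ \cite{McCool}.
\item Decide conjugacy in the virtually free group $\Out(F_2)\cong\GL_2(\Z)$. For $M$ of infinite order, list representatives for the finitely many cosets of $\langle M\rangle$ in the centraliser of $M$ \cite[Proposition~4.11]{BMV}.
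\item Given $\delta\in\Aut(F_2)$ and $w,w'\in F_2$, decide whether $\delta(x)^{-1}wx=w'$ for some $x\in F_2$ \cite[Theorem~1.5]{BMMV}.
\item Decide whether two elements of $\Out(F_n)$ of at most linear growth are conjugate \cite{Krstic,KLV}.
\end{enumerate}
\end{thm}

\subsection*{Train tracks}

\begin{defn}
A \emph{train track} for $\phi$ is a pair $(T,f)$ as follows.
\begin{itemize}
\item $T$ is a minimal simplicial $F$-tree, not a point, with trivial edge stabilisers.
\item $f\colon T\to T$ sends vertices to vertices and satisfies $f(gx)=\phi(g)f(x)$. Every power of $f$ is injective on every edge.
\item The transition matrix, which counts the edges of each orbit in each $f(e)$, is irreducible.
\end{itemize}
We write $\lambda$ for the Perron--Frobenius eigenvalue of this matrix. We metrise $T$ by a positive eigenvector and parametrise $f$ so that it stretches each edge uniformly by $\lambda$. The train track is \emph{admissible} if its vertex stabilisers are cyclic, $\lambda>1$, and the matrix is primitive.
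\end{defn}

\begin{thm}[Bestvina--Handel]\label{thm:BH}
One can compute a train track for any given $\phi\in\Aut(F)$.
\end{thm}

This is the existence of relative train track maps \cite[Theorem~5.12]{BH}, which is effective \cite[Theorem~2.2]{FH18}, read in the top stratum. That stratum is irreducible because the map is onto, and none of its edges cancel in the iterated images of an edge \cite[Lemma~5.8]{BH}. One obtains $T$ from the universal cover by collapsing all edges of the lower strata. The edge lengths and $\lambda$ are computable algebraic numbers, and admissibility can be read off the graph.

In any train track, \emph{the vertex stabilisers of largest rank are periodic}. Indeed, for such a vertex $v$ the inclusions of free factors $\phi^k(F_v)\le F_{f^k(v)}$ are equalities, and there are finitely many orbits of vertices.

\section{The case of a periodic rank 2 free factor}\label{sec:rank2}

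\begin{thm}\label{thm:rank2}
Conjugacy is decidable among the elements of $\Out(F)$ that have a periodic free factor of rank $2$.
\end{thm}

Throughout this section $F=K*\langle c\rangle$ and $K=\langle a,b\rangle$. We write $G$ for the stabiliser in $\Out(F)$ of the conjugacy class of $K$.

\subsection*{Conjugacy in the stabiliser}

\begin{prop}\label{prop:stab}
Given $\Phi,\Psi\in G$ such that $\Phi$ induces an element of infinite order in $\Out(K)$, one can decide whether they are conjugate in $G$.
\end{prop}

\begin{proof}
Restriction to $K$ and the sign in \eqref{eq:ucv} define an epimorphism $\rho\colon G\to\Out(K)\times\{\pm1\}$. By Theorem~\ref{thm:known}(b), the elements conjugating $\rho(\Phi)$ to $\rho(\Psi)$ form finitely many computable left cosets of $\langle\rho(\Phi)\rangle$. Lift a representative of each coset to some $X_i\in G$. A conjugator may be multiplied on the right by any power of $\phi$, so it suffices to decide whether $\Phi$ is conjugate to some $X_i^{-1}\Psi X_i$ by an element of $\ker\rho$.

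We may therefore assume $\rho(\Phi)=\rho(\Psi)$ and seek a conjugator in $\ker\rho$. Choose $\phi,\psi$ with the same restriction $\delta\in\Aut(K)$, and write $\phi(c)=uc^\epsilon v$ and $\psi(c)=u'c^\epsilon v'$. The elements of $\ker\rho$ are represented by the maps $\chi$ that fix $K$ pointwise and send $c$ to $xcy$, with $x,y\in K$. Since $\chi\phi$ and $\psi\chi$ agree on $K$, they are in the same outer class only if they are equal, that is,
\[
u\,(xcy)^\epsilon\,v=\delta(x)\,u'c^\epsilon v'\,\delta(y).
\]
For $\epsilon=1$ this says $ux=\delta(x)u'$ and $yv=v'\delta(y)$. For $\epsilon=-1$ it says $uy^{-1}=\delta(x)u'$ and $x^{-1}v=v'\delta(y)$, and eliminating $y$ leaves
\[
\delta^2(x)^{-1}\,\delta(u)v^{-1}\,x=\delta(u')v'^{-1}.
\]
Theorem~\ref{thm:known}(c) decides both cases.
\end{proof}

\subsection*{Uniqueness of the factor}

\begin{prop}\label{prop:unique}
There is an algorithm which, given $\Phi$ for which $K$ is periodic, outputs one of the following assertions, and is always correct.
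\begin{enumerate}[\upshape(i)]
\item $\Phi$ has at most linear growth.
\item Every periodic free factor of rank $2$ is conjugate to $K$, so that $\Phi\in G$. Moreover, $\Phi$ induces an element of infinite order in $\Out(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Compute a representative $\theta$ of a positive power of $\Phi$ with $\theta(K)=K$ and $\theta(c)=ucv$, and put $\delta=\theta|_K$. After passing to the twelfth power, the matrix of $\delta$ in $\GL_2(\Z)$ either has no nonzero periodic vector or is unipotent.

\smallskip\noindent
\underline{Case 1: no periodic vector.} We output (ii). Suppose that $K_1$ is a periodic rank $2$ free factor not conjugate to $K$, and let $S$ be the Bass--Serre tree of the HNN splitting $F=K_1*_{\{1\}}$. By \eqref{eq:ucv}, a power of $\theta$ is realised by an automorphism of $S$. The nontrivial vertex stabilisers for the action of $K$ on $S$ are rank $1$ free factors of $K$. They form finitely many conjugacy classes, permuted by that power of $\theta$, so there are none. Thus $K$ acts freely on $S$, and only finitely many of its conjugacy classes have the same translation length as $a$. Then $a$ gives a periodic vector, a contradiction.

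\smallskip\noindent
\underline{Case 2: unipotent matrix.} Changing the basis of $K$ and the representative $\theta$, we arrange that $\delta(a)=a$ and $\delta(b)=ba^k$. If $k=0$ then $\theta^n(c)=u^ncv^n$, and we output (i). Assume $k\neq0$.

The subgroup $P=\langle a,bab^{-1}\rangle$ is fixed pointwise by $\delta$, and $K$ is an HNN extension of $P$ over $\langle a\rangle$ with stable letter $b$. The group of automorphisms $\Ad_z\delta^n$ of $K$ acts without inversions on the Bass--Serre tree of this extension, by $xP\mapsto z\delta^n(x)P$. One can decide whether an element $\gamma$ is elliptic, since this is equivalent to $d(P,\gamma^2P)\le d(P,\gamma P)$. Apply this test to
\[
\alpha=\Ad_{u^{-1}}\delta\qquad\text{and}\qquad\beta=\Ad_v\delta .
\]
If $\alpha$ fixes $xP$ and $\beta$ fixes $yP$, then $u_1=\delta(x)^{-1}ux$ and $v_1=y^{-1}v\delta(y)$ lie in $P$. The new basis element $c_1=x^{-1}cy$ satisfies $\theta^n(c_1)=u_1^nc_1v_1^n$, and we output (i). Otherwise we output (ii). To justify this, we suppose that $K_1$ is as in Case~1 and show that $\alpha$ and $\beta$ are both elliptic.

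Let $g$ be the commutator of a basis of $K_1$. It is periodic, because automorphisms of $K_1$ send $g$ to conjugates of $g^{\pm1}$. It lies in no proper free factor of $K_1$, hence in no conjugate of $K$. Its cyclically reduced form is therefore $c^{\epsilon_1}w_1\cdots c^{\epsilon_r}w_r$ with $r>0$, $w_i\in K$, $\epsilon_i=\pm1$ and $\sum\epsilon_i=0$. So, cyclically, it contains subwords $c^{-1}wc$ and $cw'c^{-1}$ with $w,w'\in K\setminus\{1\}$. Applying $\theta$ keeps the signs and changes each $w_i$ by a bijection of $K$. That bijection is $\alpha$ in subwords of the first kind and $\beta$ in subwords of the second, so no letter $c^{\pm1}$ cancels. Since $g$ is periodic and a cyclic word has finitely many rotations, a positive power of $\alpha$ fixes $w$ and a positive power of $\beta$ fixes $w'$.

It remains to show that $\gamma\in\{\alpha,\beta\}$ is elliptic if $\gamma^n(w)=w\ne1$ for some $n>0$. The cyclic word of $w$ is then fixed by $\delta^n$. Now $\delta$ cancels no letter $b^{\pm1}$, and it adds $k$ to the exponent $i$ in each subword $(ba^ib)^{\pm1}$. So there are no such subwords: the letters $b$ and $b^{-1}$ alternate, and $w$ is conjugate into $P$. Conjugating $\gamma$ by an inner automorphism, assume $w\in P$. Then $\gamma^n=\Ad_z\delta^n$ with $z$ commuting with $w$. Hence $z^l\in P$ for some $l>0$, and $\delta(z)=z$ by uniqueness of roots. Thus $\gamma^{nl}=\Ad_{z^l}\delta^{nl}$ fixes the vertex $P$, and $\gamma$ is elliptic.
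\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
Find periodic rank $2$ free factors for $\Phi$ and $\Psi$ by enumeration, and conjugate $\Phi$ and $\Psi$ so that both factors are $K$. If Proposition~\ref{prop:unique} outputs (i) for both, use Theorem~\ref{thm:known}(d). Otherwise it outputs (ii) for one of them, say $\Phi$. Then every conjugator preserves the conjugacy class of $K$. So the answer is no if $\Psi\notin G$, and is given by Proposition~\ref{prop:stab} if $\Psi\in G$.
\end{proof}

\section{Exponential growth: overlaps of tiles}\label{sec:tiles}

Let $(T,f)$ be a train track for $\phi$. A \emph{tile} is a segment $f^k(e)$, with $e$ an edge and $k\ge0$. A \emph{leaf segment} is a nondegenerate subsegment of a tile. Both families are $F$-invariant, and neither changes when $(\phi,f)$ is replaced by $(\Ad_g\phi,gf)$. For a tile $\tau$, put
\[
D(\tau)=\{g\in F:\ \tau\cap g\tau\text{ contains an edge}\}.
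\]
This set is finite and computable, because $F$ acts freely on edges. Note that $\phi(D(\tau))\subset D(f(\tau))$. The aim of this section is the following.

\begin{prop}\label{prop:finite}
Let $(T,f)$ and $(T',f')$ be admissible train tracks for $\phi$ and $\psi$, and let $\tau$ be a tile of $T$. One can compute a tile $\tau'$ of $T'$ such that, if $\Phi$ and $\Psi$ are conjugate, some conjugator $\chi$ satisfies $\chi(D(\tau))\subset D(\tau')$.
\end{prop}

We write $C$ for the total length of the graph $T/F$. Objects attached to $T'$ carry a prime.

\begin{lem}\label{lem:recurrence}
For each tile $\tau$ of an admissible train track, one can compute $R(\tau)$ such that every leaf segment of length at least $R(\tau)$ contains a translate of $\tau$.
\end{lem}

\begin{proof}
By primitivity, one can find $n$ such that $f^n(e)$ contains a translate of $\tau$ for every edge $e$. These tiles have length at most $\lambda^nC$, and every longer tile is a concatenation of them. Take $R(\tau)=2\lambda^nC$.
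\end{proof}

\subsection*{The limit tree}
Suppose only that $\lambda>1$. The functions $\lambda^{-k}d(f^kx,f^ky)$ decrease to a pseudo-metric on $T$. The associated metric space is connected and $0$-hyperbolic, so its completion $Z$ is an $\R$-tree, on which $F$ acts by isometries. The natural map $p\colon T\to Z$ is equivariant and $1$-Lipschitz, has dense image, and is isometric on tiles. By minimality $f$ is onto, so it induces a bijective homothety $h$ of $Z$, of ratio $\lambda$, with
\[
hp=pf,\qquad h(gz)=\phi(g)h(z).
\]

\begin{lem}\label{lem:Z}
Let $\ell$ denote translation length in $Z$.
\begin{enumerate}[\upshape(a)]
\item $\ell(\phi(g))=\lambda\ell(g)$. In particular, periodic cyclic subgroups fix points of $Z$.
\item Suppose that $H\le F$ acts with finitely many orbits of edges on a subtree $Y\subset T$ containing arbitrarily long tiles. Then $H$ fixes no point of $Z$. In particular $F$ fixes none.
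\item Every nondegenerate segment of $Z$ contains $p(\sigma)$ for some leaf segment $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the properties of $h$. In (b), a fixed point would force $p(Y)$ to be bounded. For (c), by density the segment overlaps some $[p(x),p(y)]$ in a nondegenerate segment, and $[p(x),p(y)]$ is covered by the images of finitely many edges.
\end{proof}

\begin{lem}[Bounded cancellation]\label{lem:bcc}
Let $W\subset T$ be a subtree and $\sigma$ a leaf segment with $p(\sigma)\subset p(W)$. Then $W$ contains every point of $\sigma$ at distance more than $C$ from both ends of $\sigma$.
\end{lem}

\begin{proof}
Say that a map of trees has \emph{backtracking at most $B$} if it sends each segment into the $B$-neighbourhood of the segment joining the images of its ends. Rescale the domain of $f$ by $\lambda$ and subdivide it, so that $f$ maps edges isometrically to edges. Then $f$ is a composition of equivariant folds \cite{Stallings} and an isometry. Each fold identifies two adjacent edges in different orbits, because $F$ acts freely on the edges of the target. If these edges have length $s$, the fold is $1$-Lipschitz, has backtracking at most $s$, and lowers the total length of the quotient by $s$. So $f$ has backtracking at most $(\lambda-1)C$, and by induction $f^k$ has backtracking at most $(\lambda^k-1)C$. In the limit, $p(x)=p(y)$ implies that $p([x,y])$ lies within $C$ of $p(x)$.

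Now write $\sigma=[x_1,x_2]$ and pick $y_i\in W$ with $p(y_i)=p(x_i)$. Then $\sigma\subset[x_1,y_1]\cup W\cup[y_2,x_2]$. Since $p$ is isometric on $\sigma$, the points of $\sigma\cap[x_i,y_i]$ lie within $C$ of $x_i$.
\end{proof}

\begin{lem}\label{lem:homothety}
Let $(T,f)$ and $(T',f')$ be admissible train tracks for $\phi$ and $\chi\phi\chi^{-1}$. There is a bijective homothety $j\colon Z\to Z'$ with $jh=h'j$ and $j(gz)=\chi(g)j(z)$.
\end{lem}

\begin{proof}
Letting $F$ act on $T'$ through $\chi$, we may assume that $\chi$ is the identity. The continuous equivariant maps $T\to Z'$ form a complete metric space for the uniform distance. The vertex stabilisers of $T$ are cyclic and periodic, so they fix points of $Z'$. Hence this space contains a Lipschitz map, with constant $L$ say. The operator $q\mapsto h'^{-1}qf$ is a contraction of this space, so it has a unique fixed point $q$. The operator multiplies Lipschitz constants by at most $\lambda/\lambda'$, and $q$ is not constant by Lemma~\ref{lem:Z}(b). Hence $\lambda\ge\lambda'$. By symmetry $\lambda=\lambda'$, and so $q$ is $L$-Lipschitz. Since
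\[
d(qx,qy)=\lambda^{-k}d(qf^kx,qf^ky)\le L\lambda^{-k}d(f^kx,f^ky)
\]
for all $k$, we have $q=jp$ for an equivariant Lipschitz map $j\colon Z\to Z'$ with $jh=h'j$.

Construct $j'\colon Z'\to Z$ in the same way. Both $j'jp$ and $p$ are fixed by the corresponding contraction on maps $T\to Z$, so $j'j$ is the identity. Likewise $jj'$ is the identity. Thus $j$ is a homeomorphism, and sends segments to segments.

It follows that the lengths of the segments $jp(e)$ form a positive eigenvector of the transition matrix of $f$. By Perron--Frobenius, $j$ multiplies the lengths of all the $p(e)$ by the same factor $\mu>0$. The same then holds for the segments $h^{-k}p(e)$. These subdivide the image of each edge into arbitrarily short pieces, so $j$ multiplies all distances in each $p(e)$ by $\mu$. Every segment of the dense subtree $p(T)$ is covered by finitely many $p(e)$, so $j$ is a homothety.
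\end{proof}

\subsection*{Normalising a conjugator}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Compute $\mu_0$ such that every edge of $T$ has length greater than $2C'/\mu_0$. Let $\tau'$ be any tile of $T'$ of length at least $\lambda\mu_0R(\tau)$.

Suppose that $\chi$ is a conjugator. Changing $\psi$ within its outer class, we may assume $\psi=\chi\phi\chi^{-1}$. Take $j$ from Lemma~\ref{lem:homothety}. Replacing $(\chi,j)$ by $(\chi\phi^k,jh^k)$ for a suitable $k\in\Z$, we arrange that the ratio $\mu$ of $j$ satisfies
\[
\mu_0\le\mu<\lambda\mu_0 .
\]

Apply Lemma~\ref{lem:Z}(c) to $j^{-1}p'(e')$, for an edge $e'$ of $T'$. This gives leaf segments $\sigma_0,\sigma_0'$ with $jp(\sigma_0)=p'(\sigma_0')$. Then $jp(f^n\sigma_0)=p'(f'^n\sigma'_0)$ for all $n$, and for large $n$ the segment $f'^n\sigma_0'$ contains a translate of $\tau'$. Hence $p'(\tau')=jp(\sigma)$ for some leaf segment $\sigma$ of $T$. Since $\mu<\lambda\mu_0$, the length of $\sigma$ is at least $R(\tau)$, so $\sigma$ contains a translate $u\tau$. Replace $\chi$ by the conjugator $\chi\Ad_u$, and $j$ by $z\mapsto j(uz)$. This preserves $\mu$ and the relation $j(gz)=\chi(g)j(z)$, and now
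\[
jp(\tau)\subset p'(\tau').
\]

Let $g\in D(\tau)$, and let $e$ be an edge of $\tau\cap g\tau$. The segment $jp(e)$ lies in both $p'(\tau')$ and $p'(\chi(g)\tau')$, and it is longer than $2C'$ since $\mu\ge\mu_0$. By Lemma~\ref{lem:bcc}, the tiles $\tau'$ and $\chi(g)\tau'$ share a nondegenerate segment, hence an edge. So $\chi(g)\in D(\tau')$.
\end{proof}

\section{The case of no periodic rank 2 free factor}\label{sec:none}

\begin{defn}
A subgroup $H\le F$ is \emph{ample} if $F$ is generated by the elements $t$ such that $H\cap t^{-1}Ht\ne\{1\}$.
\end{defn}

An ample subgroup lies in no proper malnormal subgroup. In particular it is not cyclic, and its centraliser is trivial. If a finitely generated $H$ is ample, an enumeration will confirm this, by finding generators $t_1,\dots,t_r$ of $F$ and nontrivial elements $u_i\in H\cap t_i^{-1}Ht_i$.

\subsection*{Overlaps generate an ample subgroup}

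\begin{prop}\label{prop:ample}
Let $(T,f)$ be a train track for $\phi$. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $\Phi$ has no periodic free factor of rank $2$.
\item $(T,f)$ is admissible, and has a tile $\tau$ such that $H=\langle D(\tau)\rangle$ is ample and $\phi(H)$ is conjugate into $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (1). The vertex stabilisers of largest rank are periodic proper free factors, so they are cyclic. If $\lambda=1$, the transition matrix is a permutation matrix and $f$ is an automorphism of $T$. A power of $f$ then preserves the one-edge splitting obtained by collapsing all orbits of edges but one. That splitting has a vertex group of rank $2$, contrary to (1). So $\lambda>1$.

Fix an edge $e$. By irreducibility, $e\subset gf^m(e)$ for some $g\in F$ and $m>0$. The tiles $\tau_i=(gf^m)^i(e)$ are nested and their lengths tend to infinity. Put
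\[
H=\Big\langle\bigcup_iD(\tau_i)\Big\rangle,\qquad Y=H\cdot\bigcup_i\tau_i .
\]
By the definition of $H$, the set $Y$ is connected, and $Y\cap xY$ contains an edge only if $x\in H$. So $H$ is the stabiliser of $Y$ and has finitely many orbits of edges in $Y$. As vertex stabilisers are cyclic, $H$ is finitely generated. Thus $H=\langle D(\tau)\rangle$ for some $\tau=\tau_i$.

\smallskip\noindent
\underline{$H$ lies in no proper free factor.} The automorphism $\theta=\Ad_g\phi^m$ maps $D(\tau_i)$ into $D(\tau_{i+1})$, so $\theta(H)\le H$. The smallest free factor $K$ containing $H$ therefore lies in $\theta^{-1}(K)$, so equals it, and is periodic. By Lemma~\ref{lem:Z}(a) and (b), $K$ is not cyclic. By (1), $K=F$.

\smallskip\noindent
\underline{The matrix is primitive and $\phi(H)$ is conjugate into $H$.} The tree $Y$ meets every orbit of edges, since otherwise collapsing the orbits it meets would put $H$ in a proper free factor. So some $\tau_i$ meets every orbit. An irreducible matrix with a positive row in one of its powers is primitive. By Lemma~\ref{lem:recurrence}, some $\tau_i$ contains a translate of $f(\tau)$, and so $\phi(H)$ is conjugate into $H$.

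\smallskip\noindent
\underline{$H$ is ample.} Each edge of $T$ lies in exactly one translate of $Y$. Since $T$ is connected, $F$ is generated by $H$ and the elements $t\notin H$ such that $Y$ and $t^{-1}Y$ share a vertex. Consider such a $t$, with common vertex $v$, and suppose that $H\cap F_v=\{1\}$. The pairs $(xY,xv)$, $x\in F$, are then all distinct. For each $x$, move the edges of $xY$ at $xv$ to a new vertex, and join that vertex to $xv$ by a new edge. Then collapse all the old edges. The result is an $F$-tree with trivial edge stabilisers, in which $Y$ has become a vertex fixed by $H$ but not by $t$. This puts $H$ in a proper free factor, a contradiction. So $H$, and likewise $t^{-1}Ht$, meets the cyclic group $F_v$ nontrivially. Hence $H\cap t^{-1}Ht\ne\{1\}$, and (2) holds.

\smallskip
Conversely, assume (2), and suppose that $F=K*\langle c\rangle$ with $K$ preserved by some $\theta=\Ad_g\phi^m$, $m>0$. If $K$ fixed a point $z\in Z$, then $d(z,\theta^n(c)z)$ would be constant by \eqref{eq:ucv}, so $\ell(\theta^n(x))$ would be bounded for each $x\in F$. This gives $\ell=0$ by Lemma~\ref{lem:Z}(a). A finitely generated group of elliptic isometries of an $\R$-tree has a fixed point, so this contradicts Lemma~\ref{lem:Z}(b). Hence $K$ fixes no point, and contains an element $x$ that is hyperbolic in $Z$.

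Let $W\subset T$ be a $K$-invariant subtree with a finite number $N$ of $K$-orbits of edges. The subtree $p(W)$ contains the axis of each $\theta^n(x)$, which is the image of the axis of $x$ under $(gh^m)^n$. By Lemmas~\ref{lem:Z}(c) and~\ref{lem:bcc}, $W$ contains arbitrarily long leaf segments, and hence a translate of every tile.

Choose $k$ such that every $f^k(e)$ has more than $N^2$ edges. After conjugating $K$ and translating $W$, we have $f^k(\tau)\subset W$. For $y\in\phi^k(D(\tau))$, the intersection $W\cap yW$ has more than $N^2$ edges. Two of them lie in the same orbit under $K$ and also in the same orbit under $yKy^{-1}$. As $F$ acts freely on edges, $K\cap yKy^{-1}\ne\{1\}$, so $y\in K$. Thus the ample subgroup $H$ lies in the proper malnormal subgroup $\phi^{-k}(K)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:decide}
One can decide whether $\Phi$ has a periodic free factor of rank $2$. If it has none, one can compute $\phi\in\Phi$, an admissible train track for $\phi$, and a tile $\tau$ such that $H=\langle D(\tau)\rangle$ is ample and $\phi(H)\le H$.
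\end{cor}

\begin{proof}
Compute a train track. Search in parallel for a periodic rank $2$ free factor and for witnesses of (2). Exactly one of the searches ends. If it is the second, compose $\phi$ with a suitable inner automorphism.
\end{proof}

\subsection*{Solving for the twists}

\begin{lem}\label{lem:twists}
Let $H$ be a finitely generated ample subgroup with $\phi(H)\le H$, and let $A\le\Aut(F)$ be the pointwise stabiliser of $H$. Given $H$, $\phi$ and $\Psi$, one can decide whether $\alpha\phi\alpha^{-1}\in\Psi$ for some $\alpha\in A$.
\end{lem}

\begin{proof}
Find $t_i$ and $u_i$ as above, and let $z_i$ generate the centraliser of $u_i$. Each $\alpha\in A$ fixes $u_i$, hence $z_i$. It also fixes $t_iu_it_i^{-1}$, so $\alpha(t_i)=t_iz_i^{n_i}$ for some $n_i\in\Z$. The map $\alpha\mapsto(n_1,\dots,n_r)$ is a computable injective homomorphism $A\to\Z^r$, and Theorem~\ref{thm:known}(a) provides generators of $A$.

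Since $\phi(H)\le H$, we have $\phi^{-1}A\phi\le A$. So $\partial(\alpha)=\phi^{-1}\alpha\phi\,\alpha^{-1}$ defines an endomorphism of the abelian group $A$. The question is whether the outer class $\Phi^{-1}\Psi$ meets $\partial(A)$. This class contains at most one element of $A$, because $H$ has trivial centraliser. Solving a simultaneous conjugacy problem in $F$ finds that element or shows that there is none. Membership in $\partial(A)$ is then a linear problem in $\Z^r$.
\end{proof}

\subsection*{The conjugacy problem in $\Out(F_3)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Corollary~\ref{cor:decide} to $\Phi$ and $\Psi$. If exactly one of them has a periodic rank $2$ free factor, they are not conjugate. If both have one, use Theorem~\ref{thm:rank2}.

Otherwise both have admissible train tracks. Take $\phi$, $\tau$ and $H$ from Corollary~\ref{cor:decide}, and $\tau'$ from Proposition~\ref{prop:finite}. By Theorem~\ref{thm:known}(a), we can find which of the finitely many maps $D(\tau)\to D(\tau')$ extend to automorphisms of $F$, and choose one extension $\chi_i$ of each. If $\Phi$ and $\Psi$ are conjugate, some conjugator agrees with some $\chi_i$ on $H$. Therefore they are conjugate if and only if, for some $i$, there is an automorphism $\alpha$ fixing $H$ pointwise such that $\alpha\phi\alpha^{-1}$ lies in the outer class of $\chi_i^{-1}\psi\chi_i$. Lemma~\ref{lem:twists} decides this.
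\end{proof}

\begin{thebibliography}{BMMV06}

\bibitem[AGHW26]{AGHW} N.~Andrew, Y.~Guerch, C.~Horbez and R.~D.~Wade, \emph{Finiteness properties of centralisers in $\Out(F_N)$ and automorphisms of free-by-cyclic groups}, arXiv:2611.04581.

\bibitem[BFH97]{BFH} M.~Bestvina, M.~Feighn and M.~Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. 7 (1997), 215--244.

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. 135 (1992), 1--51.

\bibitem[BMMV06]{BMMV} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura, \emph{The conjugacy problem is solvable in free-by-cyclic groups}, Bull. London Math. Soc. 38 (2006), 787--794.

\bibitem[BMV10]{BMV} O.~Bogopolski, A.~Martino and E.~Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. 362 (2010), 2003--2036.

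\bibitem[Coo87]{Cooper} D.~Cooper, \emph{Automorphisms of free groups have finitely generated fixed point sets}, J. Algebra 111 (1987), 453--456.

\bibitem[Dah16]{Dahmani} F.~Dahmani, \emph{On suspensions and conjugacy of hyperbolic automorphisms}, Trans. Amer. Math. Soc. 368 (2016), 5565--5577.

\bibitem[DFMT25]{DFMT} F.~Dahmani, S.~Francaviglia, A.~Martino and N.~Touikan, \emph{The conjugacy problem for $\Out(F_3)$}, Forum Math. Sigma 13 (2025); arXiv:2311.04010.

\bibitem[DT21]{DT} F.~Dahmani and N.~Touikan, \emph{Reducing the conjugacy problem for relatively hyperbolic automorphisms to peripheral components}, arXiv:2103.16602.

\bibitem[DL18]{DL} F.~Durand and J.~Leroy, \emph{Decidability of the isomorphism and the factorization between minimal substitution subshifts}, arXiv:1806.04891.

\bibitem[FH18]{FH18} M.~Feighn and M.~Handel, \emph{Algorithmic constructions of relative train track maps and CTs}, Groups Geom. Dyn. 12 (2018), 1159--1238.

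\bibitem[FH25]{FH25} M.~Feighn and M.~Handel, \emph{The conjugacy problem for UPG elements of $\Out(F_n)$}, Geom. Topol. 29 (2025), 1693--1817.

\bibitem[FM22]{FM} S.~Francaviglia and A.~Martino, \emph{Displacements of automorphisms of free groups II: Connectivity of level sets and decision problems}, Trans. Amer. Math. Soc. 375 (2022), 2511--2551.

\bibitem[GJLL98]{GJLL} D.~Gaboriau, A.~Jaeger, G.~Levitt and M.~Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. 93 (1998), 425--452.

\bibitem[Gui04]{Guirardel} V.~Guirardel, \emph{Limit groups and groups acting freely on $\R^n$-trees}, Geom. Topol. 8 (2004), 1427--1470.

\bibitem[Krs89]{Krstic} S.~Krsti\'c, \emph{Actions of finite groups on graphs and related automorphisms of free groups}, J. Algebra 124 (1989), 119--138.

\bibitem[KLV01]{KLV} S.~Krsti\'c, M.~Lustig and K.~Vogtmann, \emph{An equivariant Whitehead algorithm and conjugacy for roots of Dehn twist automorphisms}, Proc. Edinb. Math. Soc. 44 (2001), 117--141.

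\bibitem[Los96]{Los} J.~Los, \emph{On the conjugacy problem for automorphisms of free groups}, Topology 35 (1996), 779--808.

\bibitem[Lus07]{Lustig} M.~Lustig, \emph{Conjugacy and centralizers for iwip automorphisms of free groups}, in Geometric Group Theory, Trends Math., Birkh\"auser, 2007, 197--224.

\bibitem[McC75]{McCool} J.~McCool, \emph{Some finitely presented subgroups of the automorphism group of a free group}, J. Algebra 35 (1975), 205--213.

\bibitem[Sel95]{Sela} Z.~Sela, \emph{The isomorphism problem for hyperbolic groups I}, Ann. of Math. 141 (1995), 217--283.

\bibitem[Sta83]{Stallings} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\bibitem[Whi36]{Whitehead} J.~H.~C.~Whitehead, \emph{On equivalent sets of elements in a free group}, Ann. of Math. 37 (1936), 782--800.

\end{thebibliography}

\end{document}
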